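\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[How likely is a negative truncation?]{How likely is $\sum_{n\le x}\frac{f(n)}{n}$ to be negative?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a random completely multiplicative function with values $\pm1$. We determine the large deviation exponents for negative values of its logarithmic partial sums. There is an explicit constant $c_0>0$ such that, for every $-c_0<t<0$,
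$$\PP\Big(\sum_{n\le x}\frac{f(n)}{n}\le t\prod_{p\le x}\Big(1-\frac{f(p)}{p}\Big)^{-1}\Big)=\exp\big(-x^{\beta(t)+o(1)}\big),$$
while for $t<-c_0$ the event is eventually empty. The exponent $\beta(t)\in(0,1)$ is given by a variational problem whose kernel is Tur\'an's sum for the Liouville function. The same law holds for quadratic characters of conductor at most $Q$, with $x$ up to the optimal power of $\log Q$. The variational problem also gives the exponent for the probability that the sum is negative, provided either the threshold $0$ is moved by $o(1)$ times the Euler product, or the bias of the signs $f(p)$ avoids a countable set.
\end{abstract}

\maketitle

\section{Introduction}

For a real completely multiplicative function $f$ with $|f|\le 1$, put
$$S_f(x)=\sum_{n\le x}\frac{f(n)}{n},\qquad E_f(x)=\prod_{p\le x}\Big(1-\frac{f(p)}{p}\Big)^{-1}.$$
When $f$ is a quadratic character, both quantities tend to the positive number $L(1,f)$. The product is positive for every $x$, but the sum need not be. Tur\'an~\cite{Turan} showed that positivity of $S_\lambda(x)$ for the Liouville function $\lambda$ would imply the Riemann hypothesis. Haselgrove~\cite{Has} proved that $S_\lambda(x)$ takes negative values, and the first one occurs beyond $7\cdot10^{13}$, see~\cite{BFM}. Granville and Soundararajan~\cite{GS} deduced from Haselgrove's theorem that for each large $x$ there is an $f$ with values $\pm1$ and $S_f(x)\le -c/\log x$.

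Such functions are very rare. Let the $f(p)$ be independent fair signs and write $P(x)=\PP(S_f(x)<0)$. Angelo and Xu~\cite{AX} proved that $\log(1/P(x))\ge x^{c/\log\log x}$. This was improved by Kerr and Klurman~\cite{KK} and by Kucheriaviy~\cite{Ku}, and Klurman and Mangerel~\cite{KM} recently reached $\log (1/P(x))\ge x^{c}$ for some $c>0$. In the other direction, the example in~\cite{GS} gives $\log(1/P(x))\ll x/\log x$. Kerr and Klurman asked for the true order of $P(x)$.

We show that the lower tail of $S_f(x)$ has exact exponents, and we identify them. Let
\begin{equation}\label{eq:K}
K(u)=S_\lambda(e^u),\qquad \kappa=\int_0^\infty\max\{0,-K(u)\}\,du,\qquad c_0=\frac{2e^{\gamma}\kappa}{\zeta(2)},
\end{equation}
where $\gamma$ is Euler's constant. By the prime number theorem and Haselgrove's theorem, $0<c_0<\infty$.

\begin{theorem}\label{thm:main}
There is a continuous, strictly decreasing function $\beta:(-c_0,0)\to(0,1)$, with $\beta(t)\to1$ as $t\to-c_0$, such that the following holds. If the $f(p)$ are independent fair signs, then for every fixed $t\in(-c_0,0)$,
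$$\PP\big(S_f(x)\le tE_f(x)\big)=\exp\big(-x^{\beta(t)+o(1)}\big),\qquad x\to\infty.$$
If $t<-c_0$, the event is empty for all large $x$.
\end{theorem}

To describe $\beta$, let $\T=\R/\Z$. A \emph{profile} is a Borel function $a:\R\times\T\to[0,2]$ which vanishes outside $(\eta,1]\times\T$ for some $\eta>0$. One should think of $a(v,\phi)$ as the average of $1+f(p)$ over the primes $p\approx x^v$ with $\omega\log p\approx\phi \pmod 1$, for some frequency $\omega>0$. With convolutions and integrals taken on $\R\times\T$, put
$$\mu_a(v,\phi)=\frac{a(v,\phi)}{v},\qquad \sigma_a=\sum_{k\ge1}\frac{\mu_a^{*k}}{k!},\qquad Z(a)=\exp\Big(\int\mu_a\Big),$$
and let
$$N(a,\omega)=\int_0^\infty K(u)\,\sigma_a(1,-\omega u)\,du.$$
Fix $0<b<2$. For $0<\theta<1$, we call $a$ a \emph{$\theta$-profile} if $a(v,\phi)=b$ whenever $\theta<v\le1$. Define
\begin{equation}\label{eq:Delta}
\Delta_b(\theta)=\frac{e^\gamma}{\zeta(2)}\inf\Big\{\frac{N(a,\omega)}{Z(a)}\ :\ a\text{ a $\theta$-profile},\ \omega>0\Big\},\qquad \Delta_b(1)=-c_0 .
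\end{equation}
Then $\beta(t)$ is the unique solution of $\Delta_1(\beta)=t$.

The parameter $b$ allows for biased signs. Let $\PP_b$ be the law under which the $f(p)\in\{-1,1\}$ are independent and $f(p)=1$ with probability $b/2$. We will see that the zero set of $\Delta_b$ is an interval $[\beta_b^-,\beta_b^+]\subset(0,1)$, possibly a single point. It governs the sign of $S_f(x)$.

\begin{theorem}\label{thm:sign}
Let $0<b<2$ and $x\to\infty$.
\begin{enumerate}
\item[(i)] We have
$$\exp\big(-x^{\beta_b^++o(1)}\big)\le\PP_b\big(S_f(x)<0\big)\le\exp\big(-x^{\beta_b^--o(1)}\big).$$
\item[(ii)] We have $\beta_b^-=\beta_b^+$ for all but at most countably many $b$.
\item[(iii)] For every $b$, if $\eps(x)>0$ tends to $0$ sufficiently slowly, then
\begin{align*}
\PP_b\big(S_f(x)\le-\eps(x)E_f(x)\big)&=\exp\big(-x^{\beta_b^++o(1)}\big),\\
\PP_b\big(S_f(x)\le\eps(x)E_f(x)\big)&=\exp\big(-x^{\beta_b^-+o(1)}\big).
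\end{align*}
\end{enumerate}
\end{theorem}

This falls short of a full answer to the question of Kerr and Klurman at the level of exponents in one respect: we do not prove that $\beta_1^-=\beta_1^+$. For fair signs and the threshold exactly $0$ we therefore have only the bounds in (i). These match unless the monotone function $\Delta_1$ vanishes on a whole interval.

Theorem~\ref{thm:main} has an unconditional counterpart for characters. Let $\cD(Q)$ be the set of fundamental discriminants $d$ with $|d|\le Q$, and let $\chi_d$ be the Kronecker symbol.

\begin{theorem}\label{thm:char}
Fix $t\in(-c_0,0)$ and $0<B<1/\beta(t)$. If $x\to\infty$ with $x\le(\log Q)^B$, then
$$\frac{\#\{d\in\cD(Q): S_{\chi_d}(x)\le tE_{\chi_d}(x)\}}{\#\cD(Q)}=\exp\big(-x^{\beta(t)+o(1)}\big).$$
\end{theorem}

The limit $1/\beta(t)$ is optimal. If $x=(\log Q)^B$ with $B>1/\beta(t)$, the right-hand side lies strictly between $0$ and $1/\#\cD(Q)$.

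All three results come from a deterministic theorem. Let $\cF_0$ be the set of completely multiplicative functions with values in $\{-1,0,1\}$. We call $f\in\cF_0$ \emph{$(x,\theta)$-balanced} if
\begin{equation}\label{eq:bal}
\Big|\sum_{x^\theta<p\le y}\frac{1+f(p)-b}{p}\Big|\le\frac1{(\log x)^4}\qquad\text{for all } y\le x.
\end{equation}
Every $f\in\cF_0$ is $(x,1)$-balanced.

\begin{theorem}\label{thm:det}
Fix $0<b<2$, $0<\theta\le1$ and $\eps>0$, and let $x$ be sufficiently large.
\begin{enumerate}
\item[(i)] Every $(x,\theta)$-balanced $f\in\cF_0$ satisfies $S_f(x)\ge(\Delta_b(\theta)-\eps)E_f(x)$.
\item[(ii)] If $\theta<1$, there are signs $(\epsilon_p)_{p\le x^\theta}$ such that every $(x,\theta)$-balanced $f\in\cF_0$ with $f(p)=\epsilon_p$ for $p\le x^\theta$ satisfies $S_f(x)\le(\Delta_b(\theta)+\eps)E_f(x)$.
\end{enumerate}
\end{theorem}

\subsection{Ideas of the proofs}
At a cost of $\exp(-x^{\theta+o(1)})$ in probability, one can prescribe $f$ on all primes up to $x^\theta$, but one cannot noticeably bias the primes beyond $x^{\theta+\eps}$. Concentration on the large primes also underlies~\cite{AX,KK,KM}. To obtain an exact exponent, we must solve the resulting extremal problem asymptotically.

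The papers~\cite{GS,KK,KM} compare $S_f(x)$ with a mean value of $1*f$ and bound the difference. We use instead the exact identity
\begin{equation}\label{eq:conv}
S_f(x)=\sum_{m\le x}\frac{h(m)}{m}K\Big(\log\frac xm\Big),\qquad f=\lambda*h,
\end{equation}
where $h\ge0$ for $f\in\cF_0$. The example of~\cite{GS} is the case in which $h(p)\ne0$ only for primes $p\asymp x$. Since $h\ge 0$, the primes $p\le x^{\eta}$ merely replace the ratio $S_f/E_f$ by an average of similar ratios, and can be discarded.

The sum that remains depends on $f$ at two scales: through $\log p/\log x$, and through the fine distribution of $\log p$. The first scale is described by the integral equations of Wirsing~\cite{Wi} and of Granville and Soundararajan~\cite{GSspec}. The main point, Proposition~\ref{prop:lower}, is that arbitrary behaviour at the second scale can be recorded in one periodic variable. Products of two primes are reproduced without any structural information about $f$. For three or more primes we use an almost period supplied by Dirichlet's theorem. This step is in the spirit of the convergence theorems of Croot~\cite{Cr} and of Candela and Sisask~\cite{CS} in additive combinatorics, and the Fourier estimate for triple convolutions is of the type used in~\cite{GHS}. Conversely, every profile is realised by letting $f(p)$ follow a periodic function of $\log p$. Functions of this kind are familiar as extremal examples, see~\cite{KM}.

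\section{Preliminaries}

Throughout, $b\in(0,2)$ is fixed, $\Delta=\Delta_b$, $e(y)=e^{2\pi iy}$, and $\|y\|$ is the distance from $y$ to $\Z$. We have $K(u)=0$ for $u<0$, and
\begin{equation}\label{eq:Kfacts}
K(u)\ll e^{-c\sqrt u}\quad(u\ge0),\qquad \int_0^\infty K(u)\,du=\zeta(2).
\end{equation}
The first estimate is a form of the prime number theorem. The second follows because the Laplace transform of $K$ is $\zeta(2+2s)/(s\zeta(1+s))$.

We will use the following standard bound, see~\cite[Theorem~01]{HT}.

\begin{lemma}\label{lem:HT}
Let $g\ge0$ be multiplicative, with $\sum_{p\le y}g(p)\log p\le C_1y$ for all $y\ge 0$ and $\sum_p\sum_{j\ge2}g(p^j)p^{-j}\log p^j\le C_2$. Then for $y>1$,
$$\sum_{m\le y}g(m)\le(C_1+C_2+1)\frac{y}{\log y}\sum_{m\le y}\frac{g(m)}m.$$
\end{lemma}

The next lemma is its analogue for profiles, combined with Rankin's trick. Note that $Z(a)=1+\int\sigma_a$.

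\begin{lemma}\label{lem:sigma}
For any profile $a$ and $w>0$ we have $0\le\sigma_a(w,\phi)\le2Z(a)/w$. If $a$ vanishes for $v>\eta$, where $0<\eta<1$, then
$$\int_{w\ge w_0}\sigma_a\le e^{3-w_0/\eta}Z(a)\qquad\text{and}\qquad\sigma_a(1,\phi)\le2e^{4-1/\eta}Z(a).$$
\end{lemma}

\begin{proof}
By symmetry, $w\mu_a^{*k}(w,\phi)=k\,(a*\mu_a^{*(k-1)})(w,\phi)$. Summing over $k$ gives
\begin{equation}\label{eq:wirsing}
w\sigma_a(w,\phi)=a(w,\phi)+(a*\sigma_a)(w,\phi),
\end{equation}
and the first bound follows. For the second, we have
$$\int e^{w/\eta}\sigma_a\le\exp\Big(\int e^{v/\eta}\mu_a\Big)\le Z(a)\exp\Big(2\int_0^1\frac{e^y-1}{y}\,dy\Big)\le e^3Z(a).$$
Finally,~\eqref{eq:wirsing} gives $\sigma_a(1,\phi)\le2\int_{w\ge1-\eta}\sigma_a$, which yields the third bound.
\end{proof}

In particular $|N(a,\omega)|\le2\|K\|_1Z(a)$ and $N(a,\omega)\ge-2\kappa Z(a)$. Hence $\Delta$ is bounded by an absolute constant and $\Delta\ge-c_0$.

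\section{The variational problem}

\begin{prop}\label{prop:Delta}
The function $\Delta_b$ has the following properties.
\begin{enumerate}
\item[(i)] It is continuous and nonincreasing on $(0,1]$.
\item[(ii)] It is positive for all sufficiently small $\theta$.
\item[(iii)] It is strictly decreasing on the set where it is negative.
\item[(iv)] If $0<b'<b$, $\theta<1$ and $\Delta_b(\theta)\le0$, then $\Delta_{b'}(\theta)<0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\theta<\theta'<1$. Every $\theta$-profile is a $\theta'$-profile, which gives monotonicity. Conversely, let $a'$ be a $\theta'$-profile. Define $a$ by changing its values to $b$ for $\theta<v\le\theta'$, and put $\tilde a=\max\{a,a'\}$. Telescoping gives
$$|\mu_a^{*k}-\mu_{a'}^{*k}|\le k\,|\mu_a-\mu_{a'}|*\mu_{\tilde a}^{*(k-1)}.$$
By Lemma~\ref{lem:sigma} it follows that
$$|\sigma_a(1,\phi)-\sigma_{a'}(1,\phi)|\le\frac{2(\theta'-\theta)}{\theta}\cdot\frac{2Z(\tilde a)}{1-\theta'}.$$
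The numbers $Z(a)$, $Z(a')$ and $Z(\tilde a)$ agree to within a factor $(\theta'/\theta)^2$. Hence $\Delta$ is locally Lipschitz on $(0,1)$.

We next prove continuity at $1$. Let $\eps>0$ be small. Choose $U>0$ with $\int_U^\infty|K|\le\eps$ and put $\omega=1/U$. Approximating twice the indicator function of $\{u\in[0,U):K(u)<0\}$, we find a continuous $\psi:\T\to[0,2]$ with
\begin{equation}\label{eq:psi}
\int_0^\infty K(u)\psi(-\omega u)\,du\le-2\kappa+3\eps.
\end{equation}
Choose $0<\delta\le\eps$ such that $|\psi(\phi)-\psi(\phi')|\le\eps$ whenever $\|\phi-\phi'\|\le\delta$, and set
$$M=\log(1/\eps),\qquad\eta=\eps\delta/M,\qquad\alpha=\eta e^{-M/(4\eta)}.$$
Let $a_1=2$ on $\{\alpha<v\le\eta,\ \|\phi\|\le\eta\}$ and $a_1=0$ elsewhere, so that $\int\mu_{a_1}=M$. Consider the $(1-\alpha)$-profile
$$a(v,\phi)=a_1(v,\phi)+\psi(\phi)\mathbf 1_{(1-\delta,1-\alpha]}(v)+b\mathbf 1_{(1-\alpha,1]}(v).$$
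It has $Z(a)=e^M(1+O(\eps))$. Since $\delta<1/2$ and $\sigma_{a_1}(w,\phi)=0$ for $w\le\alpha$,
$$\sigma_a(1,\phi)=b+\sigma_{a_1}(1,\phi)+\int_0^\delta\int_\T\frac{\psi(\phi-\phi')}{1-w}\,\sigma_{a_1}(w,\phi')\,d\phi'\,dw.$$
The first two terms are $O(\eps e^M)$, by Lemma~\ref{lem:sigma}. The function $\mu_{a_1}^{*k}/k!$ has mass $M^k/k!$ and is supported in $w\le k\eta$, $\|\phi'\|\le k\eta$. The terms with $k\ge\delta/\eta=M/\eps$ have total mass at most $\eps e^M$, by Markov's inequality for a Poisson variable. Therefore
$$\sigma_a(1,\phi)=e^M(\psi(\phi)+O(\eps)),$$
and~\eqref{eq:psi} gives $\Delta(1-\alpha)\le-c_0+O(\eps)$. This proves (i).

For the remaining parts, write a $\theta$-profile as $a=a_0+b\mathbf 1_{(\theta,1]}$, and let $\rho=\sigma_{b\mathbf 1_{(\theta,1]}}$. Then $\sigma_a=\sigma_{a_0}+\rho+\rho*\sigma_{a_0}$, and $\rho$ does not depend on $\phi$. By~\eqref{eq:Kfacts},
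\begin{equation}\label{eq:split}
N(a,\omega)=N(a_0,\omega)+\zeta(2)Y,\qquad Z(a)=\theta^{-b}Z(a_0),
\end{equation}
where $Y=(\rho+\rho*\sigma_{a_0})(1,0)$. Let $a_2$ be the restriction of $a_0$ to $v\le(1-\theta)/4$. Since $\rho\ge b$ on $(\theta,1]\times\T$, Lemma~\ref{lem:sigma} gives
\begin{equation}\label{eq:Y}
Y\ge b\Big(1+\int_{w<1-\theta}\sigma_{a_2}\Big)\ge\frac b2Z(a_2)\ge\frac{b(1-\theta)^2}{32}Z(a_0).
\end{equation}

(ii) By Lemma~\ref{lem:sigma}, $|N(a_0,\omega)|\le2e^{4-1/\theta}\|K\|_1Z(a_0)$. Combine this with~\eqref{eq:split} and~\eqref{eq:Y}.

(iii) Let $\theta<\theta'<1$ and replace $a$ by the $\theta'$-profile $a_0+b\mathbf 1_{(\theta',1]}$. This does not increase $Y$, and it multiplies $Z(a)$ by $(\theta/\theta')^b$. Hence $\Delta(\theta')\le(\theta'/\theta)^b\Delta(\theta)$, which is less than $\Delta(\theta)$ when $\Delta(\theta)<0$.

(iv) For fixed $a_0$, the quantity $Y$ is a polynomial in $b$ with nonnegative coefficients and no constant term. So replacing $b$ by $b'$ multiplies $Y$ by at most $b'/b$. By~\eqref{eq:split} and~\eqref{eq:Y}, it lowers $N(a,\omega)/Z(a_0)$ by at least $\zeta(2)(b-b')(1-\theta)^2/32$, uniformly in $a_0$ and $\omega$. The claim follows.
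\end{proof}

\section{Reduction to a single frequency}

Let $0<\eta<\theta\le1$ and let $L$ be large. An \emph{$(L,\eta,\theta)$-density} is a Borel function $A:\R\to[0,2]$ which vanishes outside $(\eta L,L]$ and equals $b$ on $(\theta L,L]$. Later $L$ will be $\log x$, and $A(s)$ will be the local average of $1+f(p)$ near $\log p=s$. With convolutions on $\R$, put
$$\nu(s)=\frac{A(s)}s,\qquad G_A=\sum_{k\ge1}\frac{\nu^{*k}}{k!},\qquad F_A=K*G_A,\qquad Z(A)=\exp\Big(\int\nu\Big).$$
We have
\begin{equation}\label{eq:nu}
\|\nu\|_1\ll_\eta1,\qquad\|\nu\|_\infty\ll_\eta\frac1L,\qquad\|\nu\|_2^2\ll_\eta\frac1L.
\end{equation}
Arguing as in Lemma~\ref{lem:sigma}, we also have
\begin{equation}\label{eq:G}
G_A(s)=0\quad(s\le\eta L),\qquad 0\le G_A(s)\le\frac{2Z(A)}{s}\quad(s>\eta L).
\end{equation}

We first find an almost period. Write $\widehat\nu(\xi)=\int\nu(s)e(-\xi s)\,ds$.

\begin{lemma}\label{lem:period}
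For $0<\eps<1$ there is a constant $C=C(\eps,\eta)$ with the following property. For every $(L,\eta,\theta)$-density with $L\ge C/\eps$, there is a $\Lambda\in[1/\eps,C]$ such that
$$\sup_{\xi\in\R}|\widehat\nu(\xi)|\,|e(\Lambda\xi)-1|\ll_\eta\eps.$$
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_R$ be a maximal $1/L$-separated subset of the compact set $\{\xi:|\widehat\nu(\xi)|\ge\eps\}$. Since $|\widehat\nu\,'|\le4\pi L$, we have $|\widehat\nu|\ge\eps/2$ within distance $\eps/(8\pi L)$ of each $\xi_r$. Plancherel's theorem and~\eqref{eq:nu} then give $R\ll_\eta\eps^{-3}$.

By Dirichlet's theorem, there is an integer $1\le n\le\lceil1/\eps\rceil^R$ with $\|n\xi_r/\eps\|\le\eps$ for all $r$. Take $\Lambda=n/\eps$. If $|\widehat\nu(\xi)|\ge\eps$, then $\xi$ is within $1/L$ of some $\xi_r$, so $\|\Lambda\xi\|\le\eps+\Lambda/L\le2\eps$. For the other $\xi$ the bound is trivial.
\end{proof}

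The main result of this section says that no density does better than the profiles.

\begin{prop}\label{prop:lower}
Fix $0<\eta<\theta\le1$. As $L\to\infty$, uniformly over all $(L,\eta,\theta)$-densities,
$$LF_A(L)\ge\zeta(2)e^{-\gamma}\big(\Delta(\theta)-o(1)\big)Z(A).$$
\end{prop}

\begin{proof}
If $\theta=1$, then~\eqref{eq:G} gives
$$LF_A(L)\ge-2Z(A)\int_0^{(1-\eta)L}\max\{0,-K(u)\}\frac{L}{L-u}\,du=-(2\kappa+o(1))Z(A),$$
as required.

Now let $\theta<1$. Fix $\theta'\in(\theta,1)$ and a small $\eps>0$, and take $\Lambda$ from Lemma~\ref{lem:period}. We assume that $L$ is large in terms of all the fixed parameters, so that in particular $\Lambda/L\le\eps$. Implied constants in this proof depend only on $\eta$.

Represent $\T$ by $[-1/2,1/2)$ and define
$$a(v,\phi)=\begin{cases}A(vL+\Lambda\phi),&v\le\theta',\\ b,&\theta'<v\le1,\\0,&v>1.\end{cases}$$
This is a $\theta'$-profile which vanishes for $v\le\eta/2$. Since $A=b$ on $(\theta L,L]$, the first formula in fact holds for all $v\le1-\Lambda/L$. In that range,
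\begin{equation}\label{eq:mua}
\mu_a(v,\phi)=(1+O(\eps))\,L\nu(vL+\Lambda\phi).
\end{equation}
Integrating gives $Z(a)=Z(A)+O(\eps)$. We claim that for every $k\ge1$,
\begin{equation}\label{eq:claim}
\int_0^\infty K(u)\,\mu_a^{*k}(1,-u/\Lambda)\,du=L\,(K*\nu^{*k})(L)+O(\eps).
\end{equation}
Both convolutions vanish if $k>2/\eta$. For $k=1$, the left side is $b\zeta(2)$ and $L(K*\nu)(L)=b\zeta(2)+o(1)$, by~\eqref{eq:Kfacts}.

Let $2\le k\le2/\eta$. The integral defining $\mu_a^{*k}(1,\phi)$ is over $v_1+\dots+v_k=1$ and $\phi_1+\dots+\phi_k\equiv\phi\pmod1$. Both sides of~\eqref{eq:mua} vanish for $v\le\eta/2$, so only $v_i\in(\eta/2,1-\eta/2)$ are relevant and~\eqref{eq:mua} applies to every factor. For fixed $\phi_1,\dots,\phi_k\in[-1/2,1/2)$, the substitution $s_i=v_iL+\Lambda\phi_i$ gives
$$\int_{v_1+\dots+v_k=1}\prod_{i=1}^kL\nu(v_iL+\Lambda\phi_i)\,dv_1\cdots dv_{k-1}=L\nu^{*k}\big(L+\Lambda(\phi_1+\dots+\phi_k)\big).$$
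This is $O(1)$ by~\eqref{eq:nu}. Let $B_k$ be the $k$-fold convolution of $\mathbf 1_{[-1/2,1/2)}$ on $\R$. It is Lipschitz, is supported in $[-k/2,k/2]$, and satisfies $\sum_{j\in\Z}B_k(y+j)=1$. Integrating over the $\phi_i$, we obtain for every real $y$
$$\mu_a^{*k}(1,y)=\sum_{j\in\Z}B_k(j+y)\,L\nu^{*k}\big(L+\Lambda(j+y)\big)+O(\eps).$$
We take $y=-u/\Lambda$ and use $\sum_j|B_k(j+y)-B_k(j)|\ll|y|\le\eps u$. Since $\int u|K(u)|\,du<\infty$, the left side of~\eqref{eq:claim} equals
\begin{equation}\label{eq:spline}
\sum_{j\in\Z}B_k(j)\,L\,(K*\nu^{*k})(L+j\Lambda)+O(\eps).
\end{equation}

If $k=2$, then $B_2(0)=1$ and $B_2(j)=0$ for $j\ne0$, so~\eqref{eq:claim} holds. If $k\ge3$, then Fourier inversion,~\eqref{eq:nu} and Lemma~\ref{lem:period} give, for all $s$,
\begin{align*}
L\,|\nu^{*k}(s+\Lambda)-\nu^{*k}(s)|&\le L\int_\R|\widehat\nu(\xi)|^k\,|e(\Lambda\xi)-1|\,d\xi\\
&\ll\eps L\,\|\nu\|_1^{k-3}\|\nu\|_2^2\ll\eps.
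\end{align*}
So we may remove the shifts $j\Lambda$ in~\eqref{eq:spline}, and~\eqref{eq:claim} follows again.

Dividing~\eqref{eq:claim} by $k!$ and summing over $k$, we get
$$LF_A(L)=N(a,1/\Lambda)+O(\eps)\ge\zeta(2)e^{-\gamma}\Delta(\theta')Z(A)-O(\eps).$$
Since $Z(A)\ge1$ and $\Delta$ is continuous, the result follows on letting $\eps\to0$ and $\theta'\to\theta$.
\end{proof}

Conversely, every profile can be imitated at all large scales.

\begin{prop}\label{prop:upper}
Fix $0<\theta<1$ and $\eps>0$. There is an $\eta\in(0,\theta)$ such that, for every sufficiently large $L$, some $(L,\eta,\theta)$-density satisfies
$$LF_A(L)\le\zeta(2)e^{-\gamma}\big(\Delta(\theta)+\eps\big)Z(A).$$
\end{prop}

\begin{proof}
Choose a $\theta$-profile $a$ and $\omega>0$ with
$$N(a,\omega)<\zeta(2)e^{-\gamma}(\Delta(\theta)+\eps)Z(a),$$
and choose $\eta\in(0,\theta)$ such that $a$ vanishes for $v\le\eta$. The Fej\'er means of $a$ in the variable $\phi$ are again such $\theta$-profiles, and they converge to $a$ boundedly in $L^1$. The corresponding functions $\mu_a^{*k}$ with $k\ge2$ converge uniformly. We may therefore assume that
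$$\mu_a(v,\phi)=\sum_{|n|\le n_0}q_n(v)e(n\phi),$$
where the $q_n$ are bounded and supported in $[\eta,1]$.

Put $m=\lceil\omega L\rceil$ and $A(s)=a(s/L,ms/L)$. This is an $(L,\eta,\theta)$-density, and
$$L\nu(Lv)=\sum_{|n|\le n_0}q_{n,m}(v),\qquad\text{where } q_{n,m}(v)=q_n(v)e(nmv).$$
Let $L\to\infty$. By the Riemann--Lebesgue lemma, $Z(A)\to Z(a)$. For $n\ne n'$, the same lemma gives
$$|(q_{n,m}*q_{n',m})(w)|=\Big|\int q_n(v)q_{n'}(w-v)e((n-n')mv)\,dv\Big|\longrightarrow0.$$
The convergence is uniform in $w$, because the functions $q_n(\cdot)q_{n'}(w-\cdot)$ form a compact subset of $L^1(\R)$. Hence for each $k\ge2$, uniformly in $w$,
$$L\nu^{*k}(Lw)=\sum_{|n|\le n_0}q_n^{*k}(w)e(nmw)+o(1).$$
Take $w=1-u/L$ with $u\ge0$ fixed. As $m$ is an integer, $e(nmw)\to e(-n\omega u)$. As $q_n^{*k}$ is continuous, we conclude that
$$L\nu^{*k}(L-u)\longrightarrow\mu_a^{*k}(1,-\omega u).$$
This also holds for $k=1$, where the limit is $b$. Only $k\le1/\eta$ contribute, so dominated convergence gives $LF_A(L)\to N(a,\omega)$.
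\end{proof}

\section{Proof of Theorem~\ref{thm:det}}

From now on $L=\log x$. For $f\in\cF_0$, the multiplicative function $h$ in~\eqref{eq:conv} is given by
$$\sum_{j\ge0}h(p^j)z^j=\frac{1+z}{1-f(p)z}.$$
Thus $h(p)=1+f(p)$ and $0\le h(p^j)\le2$. We say that an $(L,\eta,\theta)$-density $A$ \emph{models} $f$ if $f(p)=-1$ for all $p\le x^\eta$ and
\begin{equation}\label{eq:model}
\Big|\sum_{p\le e^s}\frac{h(p)}p-\int_0^s\nu(r)\,dr\Big|\le\frac2{L^4}\qquad(0\le s\le L).
\end{equation}

\begin{lemma}\label{lem:model}
Fix $0<\eta<\theta\le1$ and let $x$ be large.
\begin{enumerate}
\item[(i)] If $f\in\cF_0$ is $(x,\theta)$-balanced and $f(p)=-1$ for $p\le x^\eta$, then some $(L,\eta,\theta)$-density models $f$.
\item[(ii)] For every $(L,\eta,\theta)$-density $A$, there are signs $(\epsilon_p)_{p\le x^\theta}$ such that $A$ models every $(x,\theta)$-balanced $f\in\cF_0$ with $f(p)=\epsilon_p$ for $p\le x^\theta$.
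\item[(iii)] If $A$ models $f$, then uniformly for $0\le s\le L$,
$$S_f(e^s)=K(s)+F_A(s)+O_\eta(L^{-3}),\qquad E_f(x)=(1+o(1))\,\zeta(2)e^{-\gamma}\frac{Z(A)}L.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Split $(\eta L,\theta L]$ into $O(L^5)$ intervals $I$ of length between $L^{-4}$ and $2L^{-4}$. By the prime number theorem, for every interval $J\subset(\eta L,L]$,
\begin{equation}\label{eq:pnt}
\sum_{\log p\in J}\frac1p=\int_J\frac{dr}r+O_\eta(L^{-20}).
\end{equation}
For (i), let $A$ be constant on each $I$, equal to the average of $h(p)$ over $\log p\in I$ with weights $1/p$. For (ii), put $\epsilon_p=-1$ for $p\le x^\eta$. In each $I$, start with all signs negative and change them one at a time, until $\sum_{\log p\in I}(1+\epsilon_p)/p=\int_I\nu+O_\eta(L^{-20})$. This is possible since $0\le A\le2$ and each step is at most $2x^{-\eta}$.

In both cases the left side of~\eqref{eq:model} is $O_\eta(L^{-5})$ for $s\le\theta L$. For larger $s$, we obtain~\eqref{eq:model} from~\eqref{eq:bal} and~\eqref{eq:pnt}.

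For (iii), let $\nu_f$ be the measure with mass $h(p)/p$ at $\log p$ for each $p\le x$. The measure $\sum_{k\ge0}\nu_f^{*k}/k!$ has mass $h(m)/m$ at $\log m$ for each squarefree $m\le x$. The other $m\le x$ have total mass $O_\eta(x^{-\eta})$, both for this measure and for the weights $h(m)/m$. Hence~\eqref{eq:conv} gives
$$S_f(e^s)=K(s)+\sum_{1\le k\le1/\eta}\frac{(K*\nu_f^{*k})(s)}{k!}+O_\eta(x^{-\eta}).$$
We replace the factors $\nu_f$ by $\nu$ one at a time. The function $K$ has variation $O(L)$ on $(-\infty,L]$. So each $K*\nu_f^{*i}*\nu^{*(k-1-i)}$ vanishes on the negative axis and has variation $O_\eta(L)$ on $(-\infty,L]$. By~\eqref{eq:model} and partial summation, each replacement costs $O_\eta(L^{-3})$. Finally,
$$E_f(x)=E_\lambda(x)\prod_{x^\eta<p\le x}\Big(1+\frac{h(p)}p+O\Big(\frac1{p^2}\Big)\Big),$$
and $E_\lambda(x)\sim\zeta(2)e^{-\gamma}/L$ by Mertens' theorem.
\end{proof}

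Part (ii) of Theorem~\ref{thm:det} follows from Proposition~\ref{prop:upper} and parts (ii) and (iii) of Lemma~\ref{lem:model}, since $K(L)=o(1/L)$.

To prove part (i), we remove the small primes. Let $f$ be $(x,\theta)$-balanced and fix a small $\eta\in(0,\theta)$. In the rest of this section the implied constants are absolute, and $x$ is large in terms of $\eta$, $\theta$ and $b$. Put $z=x^\eta$. Define $f_1\in\cF_0$ by $f_1(p)=-1$ for $p\le z$ and $f_1(p)=f(p)$ for $p>z$. Let $h_0$ be the restriction of $h$ to the integers with no prime factor exceeding $z$. Then $f=h_0*f_1$, so
\begin{equation}\label{eq:average}
S_f(x)=\sum_{m\le x}\frac{h_0(m)}mS_{f_1}(x/m),\qquad H:=\sum_{m\ge1}\frac{h_0(m)}m=\frac{E_f(x)}{E_{f_1}(x)}.
\end{equation}
Let $A$ be an $(L,\eta,\theta)$-density which models $f_1$. Note that $E_{f_1}(x)\ge E_\lambda(x)\gg1/L$.

Suppose first that $m\le x^{\sqrt\eta}$. Put
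$$L'=L-\log m,\qquad\theta_1=\min\Big\{1,\frac{\theta}{1-\sqrt\eta}\Big\}.$$
The restriction $A'$ of $A$ to $(0,L']$ is an $(L',\eta,\theta_1)$-density. It satisfies
$$F_{A'}(L')=F_A(L'),\qquad\frac{Z(A')}{L'}=(1+O(\sqrt\eta))\frac{Z(A)}L.$$
Proposition~\ref{prop:lower} and Lemma~\ref{lem:model}(iii) therefore give
\begin{equation}\label{eq:smallm}
S_{f_1}(x/m)\ge\big(\Delta(\theta_1)-O(\sqrt\eta)\big)E_{f_1}(x).
\end{equation}
For any $m\le x$, Lemma~\ref{lem:model}(iii) and~\eqref{eq:G} give the cruder bound
\begin{equation}\label{eq:largem}
|S_{f_1}(x/m)|\ll|K(L-\log m)|+\eta^{-1}E_{f_1}(x).
\end{equation}

To sum~\eqref{eq:largem} over $m>x^{\sqrt\eta}$, let $g(m)=h_0(m)m^{1/\log z}$. Comparing Euler products,
$$\sum_{m\ge1}\frac{g(m)}m\le H\prod_{p\le z}\Big(1+O\Big(\frac{\log p}{p\log z}\Big)\Big)\ll H.$$
It follows that
\begin{equation}\label{eq:rankin}
\sum_{m>x^{\sqrt\eta}}\frac{h_0(m)}m\ll e^{-1/\sqrt\eta}H.
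\end{equation}
Also $g(p)\le2e$ and $g(p^j)\le2p^{j/4}$, so Lemma~\ref{lem:HT} applies to $g$ with absolute constants. For $y\ge\sqrt x$ it gives
$$\sum_{y/e<m\le y}\frac{h_0(m)}m\ll\frac{e^{-1/(2\eta)}}{y}\sum_{m\le y}g(m)\ll e^{-1/(2\eta)}\frac HL.$$
We use this with $y=x/e^j$ for integers $0\le j\le L/2$. For the remaining $m\le\sqrt x$ we use $K(L-\log m)\ll L^{-2}$. By~\eqref{eq:Kfacts},
\begin{equation}\label{eq:Ksum}
\sum_{m\le x}\frac{h_0(m)}m|K(L-\log m)|\ll e^{-1/(2\eta)}\frac HL\ll e^{-1/(2\eta)}E_f(x).
\end{equation}

Inserting~\eqref{eq:smallm}--\eqref{eq:Ksum} into~\eqref{eq:average}, we obtain
$$S_f(x)\ge\big(\Delta(\theta_1)-O(\sqrt\eta)\big)E_f(x).$$
As $\eta\to0$ we have $\theta_1\to\theta$, and the continuity of $\Delta$ completes the proof.\qed

\section{Random multiplicative functions}

Theorems~\ref{thm:main} and~\ref{thm:sign} are consequences of the following estimate.

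\begin{prop}\label{prop:prob}
Fix $0<\theta<1$ and $t\in\R$, and let $x$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $\Delta_b(\theta)>t$, then $\PP_b(S_f(x)\le tE_f(x))\le\exp(-x^\theta L^{-9})$.
\item[(ii)] If $\Delta_b(\theta)<t$, then $\PP_b(S_f(x)<tE_f(x))\ge\exp(-x^\theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
The terms in~\eqref{eq:bal} are independent and have mean zero, and $\sum_{p>x^\theta}p^{-2}\le2x^{-\theta}$. By Hoeffding's inequality and a union bound over the integers $y\le x$,
$$\PP_b\big(f\text{ is not $(x,\theta)$-balanced}\big)\le2x\exp\Big(-\frac{x^\theta}{4L^8}\Big)\le\exp(-x^\theta L^{-9}).$$
So (i) follows from Theorem~\ref{thm:det}(i).

The event that $f$ takes the signs in Theorem~\ref{thm:det}(ii) has probability at least $\min\{b/2,1-b/2\}^{\pi(x^\theta)}$. It is independent of the event that $f$ is $(x,\theta)$-balanced, which has probability $1-o(1)$. This proves (ii).
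\end{proof}

\noindent\emph{Deduction of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:Delta}, the zero set of $\Delta_b$ is a nonempty compact interval $[\beta_b^-,\beta_b^+]\subset(0,1)$, and $\Delta_b$ maps $(\beta_b^+,1)$ homeomorphically onto $(-c_0,0)$. Let $\beta$ be the inverse map when $b=1$. We apply Proposition~\ref{prop:prob}(i) with $\theta<\beta(t)$ and Proposition~\ref{prop:prob}(ii) with $\theta>\beta(t)$, and let $\theta\to\beta(t)$. The assertion for $t<-c_0$ is Theorem~\ref{thm:det}(i) with $\theta=1$.\qed

\medskip
\noindent\emph{Deduction of Theorem~\ref{thm:sign}.}
Part (i) is Proposition~\ref{prop:prob} with $t=0$.

If $b'<b$, Proposition~\ref{prop:Delta}(iv) gives $\Delta_{b'}(\beta_b^-)<0$, so $\beta_{b'}^+<\beta_b^-$. The intervals $[\beta_b^-,\beta_b^+]$ are therefore pairwise disjoint, and at most countably many of them have positive length. This proves (ii).

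For (iii), fix $\eps>0$. Proposition~\ref{prop:prob} with $\theta=\beta_b^\pm$ gives, for large $x$,
\begin{align*}
\PP_b(S_f(x)\le-\eps E_f(x))&\le\exp(-x^{\beta_b^+}L^{-9}),\\
\PP_b(S_f(x)\le\eps E_f(x))&\ge\exp(-x^{\beta_b^-}).
\end{align*}
These bounds persist if $\eps=\eps(x)$ tends to $0$ sufficiently slowly. The matching bounds hold whenever $\eps(x)\to0$. To see this, apply Proposition~\ref{prop:prob} with $t=\Delta_b(\theta)/2$, for arbitrary $\theta>\beta_b^+$ and $\theta<\beta_b^-$ respectively.\qed

\section{Proof of Theorem~\ref{thm:char}}

Here $b=1$. Let $X$ be the random completely multiplicative function with independent values $X(p)$, equal to each of $\pm1$ with probability $p/(2(p+1))$ and to $0$ otherwise. We use the following weak form of the orthogonality relations for quadratic characters, see~\cite[Section~4]{GSdist}:
\begin{equation}\label{eq:orth}
\frac1{\#\cD(Q)}\sum_{d\in\cD(Q)}\chi_d(n)=\E X(n)+O(nQ^{-1/2}).
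\end{equation}
For $0<\theta<1$ and an integer $k\ge1$, put
$$V_k(f)=L^{8k}\sum_{y\le x}\Big(\sum_{x^\theta<p\le y}\frac{f(p)}p\Big)^{2k},$$
where $y$ runs over the positive integers. Then $V_k(f)\ge1$ unless $f$ is $(x,\theta)$-balanced. By Khintchine's inequality,
\begin{equation}\label{eq:V}
\E V_k(X)\le x\,(2kL^8x^{-\theta})^k.
\end{equation}

For the upper bound, let $\theta<\beta(t)$, so that $x^\theta\le\log Q$. Take $k=\lfloor x^\theta L^{-9}\rfloor$. By~\eqref{eq:orth} and~\eqref{eq:V}, the average of $V_k(\chi_d)$ over $\cD(Q)$ is
$$\ll x(2/L)^k+x(xL^4)^{2k}Q^{-1/2}\ll xe^{-k}.$$
By Theorem~\ref{thm:det}(i), no balanced $\chi_d$ satisfies $S_{\chi_d}(x)\le tE_{\chi_d}(x)$. The proportion in question is therefore at most $\exp(-x^{\theta-o(1)})$.

For the lower bound, let $\beta(t)<\theta<\min\{1,1/B\}$ and fix an integer $k>1/\theta$. Take the signs $\epsilon_p$ from Theorem~\ref{thm:det}(ii) with $\eps=t-\Delta_1(\theta)$. The function
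$$W(f)=\prod_{p\le x^\theta}\frac{f(p)^2+\epsilon_pf(p)}2$$
is the indicator of the event that $f(p)=\epsilon_p$ for all $p\le x^\theta$. So the proportion in question is at least the average of $W(\chi_d)(1-V_k(\chi_d))$.

This expression is a linear combination of values $\chi_d(n)$ with $n\le e^{3x^\theta}x^{2k}=Q^{o(1)}$, and the absolute values of its coefficients sum to $Q^{o(1)}$. By~\eqref{eq:orth},~\eqref{eq:V} and independence, its average is
$$\E W(X)\,\big(1-\E V_k(X)\big)+O(Q^{-1/3})\ge(1-o(1))\,3^{-\pi(x^\theta)}\ge\exp(-x^\theta).$$
Letting $\theta\to\beta(t)$ in both bounds completes the proof.\qed

\end{document}
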